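\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Hs}{\mathsf H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

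\begin{document}
\title[The closure order for Jordan classes]{Induction and the closure order for Jordan classes of Vinberg's $\theta$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carnovale, Esposito and Santi showed that the Jordan classes of a complex $\theta$-group $(G_0,V)$ are smooth and that the closure of a class is a union of classes. We determine which classes occur in this union, for gradings of every order. The role of parabolic induction is taken by an explicit constant term, built from weights of tori, which counts intersections of an orbit with a Slodowy slice. We also prove smoothness and the closure property in every characteristic not dividing the order of $\theta$, show that over $\CC$ the classes form a Whitney stratification, and extend the description of the closure order to good characteristic for groups with smooth centre.
\end{abstract}
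\maketitle
\tableofcontents

\section{Introduction}

An automorphism $\theta$ of order $m$ of a connected reductive group $G$ grades its Lie algebra $\fg$ by $\ZZ_m$, and the identity component $G_0$ of the fixed subgroup acts on $V=\fg_1$. Vinberg showed that these $\theta$-groups retain much of the invariant theory of the adjoint representation ($m=1$) and of symmetric spaces ($m=2$), \cite{V1,V2}. Levy carried the theory over to odd good characteristic, \cite{Le}. The elements of $V$ have a Jordan decomposition, and sorting them by the centraliser of the semisimple part and the orbit of the nilpotent part gives the Jordan classes.

For $m=1$ these classes go back to Borho and Kraft \cite{BK}, and Borho \cite{Bo} described their closures completely by means of Lusztig--Spaltenstein induction \cite{LS}. For $m=2$ the closure of a class is again a union of classes \cite[Appendix B]{LB}, and Bulois and Hivert \cite{BH} expressed the closure relation through Slodowy slices. Popov \cite{Po} defined Jordan classes for all $m$. Carnovale, Esposito and Santi then proved, in characteristic zero, that they are smooth and that their closures are unions of classes \cite[Theorem 3.11, Proposition 3.13]{CES}. They also reduced the closure relation to the question of whether a given class meets a given Slodowy slice \cite[Theorem 4.3]{CES}.

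That question amounts to a system of non-linear equations. Parabolic induction does not answer it, since the centraliser of a semisimple element of $V$ need not be a Levi factor of any $\theta$-stable parabolic subalgebra \cite[Appendix A]{CES}. For closures of nilpotent orbits there is the algorithm of \cite{GVY}. The closely related asymptotic cones of graded Lie algebras occur in the study of wave-front sets of $p$-adic groups, and are computed in \cite{CO} for the component of degree $0$.

In this paper we answer the question for all $m$. As in Borho's theory, the closure of a class is assembled from induced orbits, which are the nilpotent orbits of largest dimension in closures of Jordan classes of centralisers (Theorem \ref{thm:borho}). Let $J$ be the class of $x=x_s+x_n$, and let $e\in V$ be nilpotent with $\dim G_0\cdot e=\dim G_0\cdot x$. From the characteristic of $e$ we write down a sequence $\Hs_r$ of virtual characters of $G_0$. Our main result, Theorem \ref{thm:main}, says that
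\[
e\in\overline J\quad\Longleftrightarrow\quad
\CT\left(\Hs_r|_{T_L}\cdot\frac{\prod_{\beta\in\Delta_L^+}(1-t^{-\beta})}{\prod_{\gamma\in\Psi_n}(1-t^{-\gamma})}\right)\neq0\quad\text{for large }r.
\]
Here $T_L$ is a maximal torus of the stabiliser of $x_s$ in $G_0$, with positive roots $\Delta_L^+$, the list $\Psi_n$ consists of the weights of $\fg_1^{x_s}$ that are at least $2$ on the characteristic of $x_n$, and $\CT$ is the constant term. For $r$ beyond an explicit bound this number is independent of $r$, and it counts double cosets of elements of $G_0$ that move $x$ into the Slodowy slice at $e$. It follows that the whole closure order, and with it the sheets, can be computed from weights alone (Theorem \ref{thm:order}).

The extension to suitable positive characteristics was anticipated in \cite[\S1]{CES}. We show that smoothness and the closure property hold in every characteristic $p$ not dividing $m$ (Theorem \ref{thm:strat}). For $m=1$ and arbitrary $p$, Summerfield \cite{Su} obtained the closure property for classes of Levi type. The condition $p\nmid m$ cannot be dropped, since a $\ZZ_2$-grading of $E_8$ in characteristic $2$ has infinitely many nilpotent orbits \cite[Proposition 3.3.1]{PT}. The numerical description of the closure order persists when $p$ is good and the centre of $G$ is smooth (Theorem \ref{thm:good}). We do not obtain such a description in bad characteristic.

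The local arguments of \S\ref{sec:closure} refine those of \cite{BH,CES}. The idea that the characters of an equivariant sheaf determine the leading part of its support appears, for $m\le2$, in the algorithm of Adams and Vogan \cite{AV}. The new step here is Proposition \ref{prop:key}, which singles out one Slodowy slice by a stability condition and so gives a formula for each orbit separately. To pass from induced orbits to their boundaries we use the incidence classes of Feh\'er and Patakfalvi \cite{FP}.

In \S\ref{sec:prelim} we set up Jordan classes in arbitrary characteristic. Their local structure and induced orbits are the subject of \S\ref{sec:closure}. The formula is proved in \S\ref{sec:slice}, which ends with two examples, and is transferred to good characteristic in \S\ref{sec:good}.

\section{Preliminaries on $\theta$-groups in arbitrary characteristic}\label{sec:prelim}

\subsection{Periodic gradings}
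Let $\Bbbk$ be an algebraically closed field of characteristic $p\ge0$, let $G$ be a connected reductive group over $\Bbbk$, and let $\theta$ be an automorphism of $G$ with $\theta^m=1$, where $m$ is invertible in $\Bbbk$. Fix a primitive $m$-th root of unity $\omega$. Let $\fg_i$ be the $\omega^i$-eigenspace of $\theta$ and put $V=\fg_1$. Upper indices denote stabilisers and centralisers.

For a $\theta$-stable closed subgroup $M$ of $G$ we write $M_0$ for the \emph{identity component} of $M^\theta$. Its Lie algebra is $\fm_0$, and it is reductive if $M$ is, \cite[A.8.10, A.8.12]{CGP}. This setting covers the graded complex reductive Lie algebras of \cite{CES}: the degree one part of the centre splits off from every Jordan class \cite[\S2.5]{CES}, and on $[\fg,\fg]$ the grading comes from an automorphism of the adjoint group.

The following argument is due to Richardson \cite{Ri}.

\begin{lemma}\label{lem:rich}
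Let $M'\subset M$ be $\theta$-stable closed subgroups of $G$. The $M_0$-orbits in $(M/M')^\theta$ are open, hence closed and finite in number. The same holds for the $M_0$-orbits in $M\cdot x\cap V$, for any $x\in V$.
\end{lemma}
\begin{proof}
At a fixed point $\xi$, the differential $\fm\to T_\xi(M/M')$ of the orbit map is surjective and $\theta$-equivariant. So $\fm_0$ maps onto $T_\xi(M/M')^\theta$, which contains the tangent space of the fixed locus. Hence $M_0\cdot\xi$ is open in that locus. For the last claim, $M^x$ is $\theta$-stable and the orbit map restricts to a homeomorphism $(M/M^x)^\theta\to M\cdot x\cap V$.
\end{proof}

\subsection{Jordan classes}
The Jordan components $x_s,x_n$ of an element of $V$ lie in $V$. Let $\Nc_V$ be the set of nilpotent elements of $V$, and let $\mathscr L$ be the set of centralisers $\fl=\fg^s$ of semisimple elements $s\in V$. Such an $\fl$ is the Lie algebra of the $\theta$-stable reductive group $L=(G^s)^\circ$, which contains a maximal torus of $G$, \cite[9.1, 11.8, 13.19]{Bor}. The centre $\fz(\fl)$ is the common kernel of the differentials of the roots of $L$. It consists of semisimple elements fixed by $L$. Put
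\[
\fz(\fl)_1^{reg}=\{z\in\fz(\fl)_1\mid \fg^z=\fl\},
\]
a non-empty open subset of $\fz(\fl)_1$. If $\fl\subset\fm$ both belong to $\mathscr L$, then $\fz(\fm)\subset\fz(\fl)$.

Following \cite{Po}, elements $x,y\in V$ are \emph{Jordan equivalent} if $g\cdot\fg^{x_s}=\fg^{y_s}$ and $g\cdot x_n=y_n$ for some $g\in G_0$. A \emph{datum} is a pair $(\fl,\Oc)$, with $\fl\in\mathscr L$ and $\Oc$ a nilpotent $L_0$-orbit in $\fl_1$. The equivalence classes are the irreducible constructible sets
\[
J(\fl,\Oc)=G_0\cdot\big(\fz(\fl)_1^{reg}+\Oc\big).
\]
All orbits in $J=J(\fl,\Oc)$ have dimension
\begin{equation}\label{eq:d}
d(\fl,\Oc)=\dim G_0-\dim L_0+\dim\Oc .
\end{equation}
The orbits in $\overline J$ have at most this dimension, and $\overline J^\bullet$ denotes the union of those attaining it. If $\fl\subset\fm\in\mathscr L$, then $(\fl,\Oc)$ is also a datum for $M$, and we write $J_M(\fl,\Oc)\subset\fm_1$ for its class. Every Jordan class of $\fm_1$ is stable under translation by $\fz(\fm)_1$.

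\begin{proposition}\label{prop:finite}
There are finitely many nilpotent orbits and finitely many Jordan classes in $V$, and all of them are stable under non-zero scalars. Semisimple orbits are closed, and $x_s\in\overline{G_0\cdot x}$ for all $x\in V$.
\end{proposition}
\begin{proof}
In $\fg$ the nilpotent $G$-orbits are finite in number \cite[2.8]{Ja} and the semisimple ones are closed \cite[9.2]{Bor}. Lemma \ref{lem:rich} transfers both facts to $V$. The members of $\mathscr L$ fall into finitely many $G$-conjugacy classes, since they are given by sets of roots. The $\theta$-stable conjugates of $\fl$ are the points of $(G/N_G(\fl))^\theta$, so $\mathscr L/G_0$ is finite. Hence there are finitely many Jordan classes.

The divisible group $\Bbbk^\times$ acts trivially on the finite set of nilpotent $L_0$-orbits in $\fl_1$. This gives stability under scalars, and also $x_s+\Bbbk^\times x_n\subset G_0\cdot x$.
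\end{proof}

We denote by $\psi$ the map on $V$ given by the coefficients of the characteristic polynomial in a faithful representation of $G$. It is $G_0$-invariant and $\psi^{-1}(\psi(0))=\Nc_V$.

\section{Closures of Jordan classes}\label{sec:closure}

\subsection{Local structure along a class}
For $\fm\in\mathscr L$ we use, as in \cite{BH,CES}, the open subset
\[
U_\fm=\{y\in\fm_1\mid \ad y\text{ is invertible on }\fg/\fm\}=\{y\in\fm_1\mid\fg^{y_s}\subset\fm\}.
\]

\begin{lemma}\label{lem:etale}
The action map $G_0\times^{M_0}U_\fm\to V$ is \'etale. If $X\subset V$ is $G_0$-stable, then $\overline X\cap U_\fm$ is the closure of $X\cap U_\fm$ in $U_\fm$.
\end{lemma}
\begin{proof}
For $y\in U_\fm$, the map $\ad y\colon\fg_0/\fm_0\to V/\fm_1$ is bijective. So the differential of the action map is surjective, and its source and target are smooth of the same dimension. In particular $G_0\times U_\fm\to V$ is open, and preimages under an open map commute with closure.
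\end{proof}

\begin{proposition}\label{prop:homog}
Let $y,y'$ lie in the same Jordan class. There are a variety $E$, a point $\xi\in E$ and \'etale maps $f,f'\colon E\to V$ such that $f(\xi)=y$, $f'(\xi)=y'$, and $f^{-1}(J)=f'^{-1}(J)$ for every Jordan class $J$.
\end{proposition}
\begin{proof}
Let $\fm=\fg^{y_s}$. Then $y'=g\cdot(y+z)$ with $g\in G_0$, $z\in\fz(\fm)_1$ and $y+z\in U_\fm$. Put
\[
E=G_0\times^{M_0}\big(U_\fm\cap(U_\fm-z)\big),\qquad f(a*v)=a\cdot v,\qquad f'(a*v)=ga\cdot(v+z),
\]
and $\xi=1*y$. Both maps are \'etale by Lemma \ref{lem:etale}. If $v$ and $v+z$ lie in $U_\fm$, then they have the same nilpotent part and $\fg^{v_s}=\fm^{v_s}=\fm^{v_s+z}=\fg^{v_s+z}$. So they are Jordan equivalent.
\end{proof}

\begin{theorem}\label{thm:strat}
In every characteristic not dividing $m$, each Jordan class $J$ is locally closed and smooth. Its closure is a union of Jordan classes and contains the Jordan components of its elements. If $\Bbbk=\CC$, the Jordan classes form a Whitney stratification of $V$.
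\end{theorem}
\begin{proof}
In Proposition \ref{prop:homog} we have $f^{-1}(\overline J)=\overline{f^{-1}(J)}=f'^{-1}(\overline J)$. Thus $y\in\overline J$ if and only if $y'\in\overline J$, and $\overline J$ is a union of classes.

Let $J'\ne J$ be a class in $\overline J$. Disjoint constructible sets cannot both be dense in $\overline J$, so $J\not\subset\overline{J'}$, and therefore $J\cap\overline{J'}=\emptyset$. It follows that $\overline J\setminus J$ is closed. The variety $J$ has a smooth point, so it is smooth everywhere by Proposition \ref{prop:homog}.

If $y\in\overline J$, then $y_s\in\overline J$ by Proposition \ref{prop:finite}. Moreover $\overline J$ contains $\fz(\fg^{y_s})_1^{reg}+y_n$, hence its closure, hence $y_n$.

Finally, let $\Bbbk=\CC$. Whitney's conditions for the pair $(J,J')$ hold on a dense subset of $J'$, \cite{Wh}. They are invariant under local biholomorphisms, so they hold on all of $J'$ by Proposition \ref{prop:homog}.
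\end{proof}

\subsection{Induced orbits}
Let $\Ind_\fl^\fg\Oc$ be the \emph{set} of nilpotent orbits contained in $\overline{J(\fl,\Oc)}^\bullet$. For $m=1$ and $p=0$ its only member is the Lusztig--Spaltenstein induced orbit \cite{Bo}. The same characterisation serves as the definition of induction for the exotic module in \cite{ACEST}.

\begin{theorem}\label{thm:borho}
Let $J=J(\fl,\Oc)$. Then $\Ind_\fl^\fg\Oc$ is non-empty, and the closures of its members are the irreducible components of $\overline J\cap\Nc_V$. Moreover
\[
\overline J=\bigcup_{z,\,\Oc'}G_0\cdot\big(z+\overline{\Oc'}\big),\qquad
\overline J^\bullet=\bigcup_{z,\,\Oc'}G_0\cdot(z+\Oc'),
\]
where $z$ runs through $\fz(\fl)_1$ and $\Oc'$ through $\Ind_\fl^{\fg^z}\Oc$.
\end{theorem}
\begin{proof}
Put $d=d(\fl,\Oc)$. A general fibre of $\psi\colon\overline J\to\overline{\psi(J)}$ contains an orbit of $J$, so every component of every fibre has dimension at least $d$. The fibre $\overline J\cap\Nc_V$ contains $0$ and is a finite union of orbits of dimension at most $d$. This proves the first assertion.

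Let $z\in\fz(\fl)_1$ and $\fm=\fg^z$. The set $\overline{J_M(\fl,\Oc)}$ is contained in $\overline J$ and is stable under translation by $z$. So $\overline J$ contains the first union.

Conversely, let $y\in\overline J$ and $\fm=\fg^{y_s}$. By Lemma \ref{lem:etale}, $y$ lies in the closure of $J\cap U_\fm$. This set is covered by finitely many classes of the form $J_M(g\cdot\fl,g\cdot\Oc)$, with $g\in G_0$ and $g\cdot\fl\subset\fm$. So $y$ lies in the closure of one of them. After replacing $y$ by $g^{-1}\cdot y$ we may assume $g=1$. Then $y_s\in\fz(\fl)_1$, and translation by $-y_s$ gives $y_n\in\overline{J_M(\fl,\Oc)}$. The first assertion, applied to $M$, puts $y$ in the first union. The second formula follows from the first by \eqref{eq:d}.
\end{proof}

Recall that the sheets are the irreducible components of the loci of constant orbit dimension. They are the maximal sets among the $\overline J^\bullet$. By the theorem, $J(\fm,\Oc')$ is dense in a sheet exactly when $\Oc'$ belongs to no $\Ind_\fl^\fm\Oc$ with $\fl\subsetneq\fm$. It remains to compute $\Ind$.

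\section{A formula for slice-induction}\label{sec:slice}

In this section $p=0$. Let $\varphi\colon V\to V/\!/G_0$ be the quotient map. Two elements have the same image under $\varphi$ if and only if their semisimple parts are conjugate \cite{V1}. Let $\kappa$ be the Killing form of $\fg$. We identify cocharacters with their differentials. For a cocharacter $\eta$ of $G_0$ we write $\fg(\eta;j)$ for its weight spaces, and $\fg(\eta;\ge j)$, $V(\eta;\le j)$, and so on, for sums of them.

Every nilpotent $y\in\fg_i$ lies in an $\mathfrak{sl}_2$-triple $\{y,\eta,y'\}$ with $\eta\in\fg_0$ and $y'\in\fg_{-i}$, \cite{V2}. We call $\eta$ a \emph{characteristic} of $y$, and we allow the zero triple.

Fix $e\in\Nc_V$ and such a triple $\{e,h,f\}$. We omit $h$ from the notation for its weight spaces. The parabolic subgroup $Q_h\subset G_0$ with Lie algebra $\fg_0(\ge0)$ contains $G_0^e$, and $Q_h\cdot e$ is open in $V(\ge2)$. Hence
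\begin{equation}\label{eq:dime}
\overline{G_0\cdot e}=G_0\cdot V(\ge2),\qquad d:=\dim G_0\cdot e=\dim\fg_0(<0)+\dim V(\ge2).
\end{equation}
The Slodowy slice $S_e=e+V^f$ has codimension $d$ in $V$ and is stable under $R=G_0^e\cap G_0^h$.

\subsection{Semistable vectors}
For $v\in\fg(2)$ and $a\in G^h$ put
\[
\delta_h(v)=\prod_{j>0}\det\big((\ad v)^j\colon\fg(-j)\to\fg(j)\big)^j,\qquad
\chi_h(a)=\prod_{j\in\ZZ}\det\big(a|_{\fg(j)}\big)^j,
\]
using fixed bases of the spaces $\fg(j)$. If $e\ne0$, then $\delta_h$ is homogeneous of positive degree. For every cocharacter $\eta$ of $G^h$ we have
\begin{equation}\label{eq:delta}
\delta_h(e)\ne0,\qquad\delta_h(a\cdot v)=\chi_h(a)\delta_h(v),\qquad\langle\chi_h,\eta\rangle=\kappa(h,\eta).
\end{equation}
The same construction applies to any $\mathfrak{sl}_2$-triple in $\fg$.

Let $P=G_0^h\ltimes N$ be the parabolic subgroup of $G_0$ with Lie algebra $\fg_0(\le0)$. It stabilises $V(\le2)$. Let $\chi$ be the character of $P$ given by $\chi_h$, and let $\delta$ be the function on $V(\le2)$ obtained by applying $\delta_h$ to the component of weight $2$. Put
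\[
I_r=\{b\in\Bbbk[V(\le2)]\mid b(a\cdot v)=\chi(a)^r\,b(v)\text{ for all }a\in P\},
\]
so that $\delta\in I_1$. Call $v\in V(\le2)$ \emph{semistable} if $b(v)\ne0$ for some $r>0$ and $b\in I_r$. This property is preserved by $P$ and by non-zero scalars. All points of $S_e$ are semistable.

The next proof uses the optimality of characteristics, in the spirit of \cite{Ke}.

\begin{lemma}\label{lem:trans}
If $v$ is semistable, then $\fg^v\cap\fg(<0)=0$ and $[\fg_0,v]+V(\le0)=V$.
\end{lemma}
\begin{proof}
Suppose that $\fg^v\cap\fg(<0)\ne0$. This space is $\theta$-stable, so it contains a non-zero element $y$ of some $\fg_i$, and $y$ is nilpotent. Let $\eta$ be a characteristic of $y$. The parabolic subgroups $P$ and $Q_\eta$ contain a common maximal torus of $G_0$. After conjugating $v,y,\eta$ by an element of $N$, we may assume that $h$ is a cocharacter of this torus. So is $\eta'=u\cdot\eta$, for a suitable $u$ in the unipotent radical of $Q_\eta$. Note that $\fg(\eta';\ge j)=\fg(\eta;\ge j)$ for all $j$.

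Since $v\in\fg^y\subset\fg(\eta';\ge0)$, the vector $\eta'(t)\cdot v$ has a limit as $t\to0$. Take $r>0$ and $b\in I_r$ with $b(v)\ne0$. From $b(\eta'(t)\cdot v)=t^{r\kappa(h,\eta')}b(v)$ we get $\kappa(h,\eta')\ge0$.

On the other hand, $u\cdot y\in\fg(\eta';2)$ and $y-u\cdot y\in\fg(\eta';>2)$. Thus $u\cdot y$ is a component of $y$ with respect to $\eta'$. As $\eta'$ commutes with $h$, it follows that $u\cdot y\in\fg(<0)$. Hence $h(t)u\cdot y\to0$ as $t\to\infty$. By \eqref{eq:delta}, applied to the triple of $u\cdot y$,
\[
\delta_{\eta'}(h(t)u\cdot y)=t^{\kappa(\eta',h)}\delta_{\eta'}(u\cdot y),\qquad\delta_{\eta'}(u\cdot y)\ne0.
\]
So $\kappa(h,\eta')<0$, a contradiction.

Taking orthogonal complements for a non-degenerate invariant form gives $[\fg,v]+\fg(\le0)=\fg$. The second claim is the degree one part of this equality.
\end{proof}

\begin{lemma}\label{lem:dim}
If $v$ is semistable, then $\dim G_0\cdot v\ge d$. If equality holds and $v$ is nilpotent, then $\delta(v)\ne0$.
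\end{lemma}
\begin{proof}
By Lemma \ref{lem:trans} the map $\fg_0\to V/V(\le1)$, $y\mapsto[y,v]$, is surjective, and its kernel contains the direct sum $\fg_0^v\oplus\fg_0(<0)$. By \eqref{eq:dime} this gives the inequality. Equality means that the kernel is this direct sum.

Assume that equality holds and that $v$ is nilpotent, with characteristic $\xi$. Then $[h-\xi,v]=[h,v]-2v$ lies in $V(\le1)$. So $h-\xi\in\fg_0^v+y$ for some $y\in\fg_0(<0)$, that is, $[h-y,v]=2v$. Now $h-y=u\cdot h$ for some $u\in N$, so $v'=u^{-1}\cdot v$ is a semistable vector in $V(2)$. Lemma \ref{lem:trans} gives $[\fg_0(0),v']=V(2)$. Thus $v'$ lies in the open $G_0^h$-orbit of $V(2)$, which is $G_0^h\cdot e$. Hence $\delta(v)=\delta(v')\ne0$.
\end{proof}

Let $Y=G_0\times^PV(\le2)$, a closed subvariety of $G_0/P\times V$, with projection $\pi\colon Y\to V$. The line bundle $\Lc=G_0\times^P\Bbbk_\chi$ on $G_0/P$ is ample, because $\kappa(h,\alpha^\vee)>0$ for every root $\alpha$ of $G_0$ with $\alpha(h)>0$. We also write $\Lc$ for its pull-backs. Then $I_r=H^0(Y,\Lc^r)^{G_0}$, so our semistable vectors describe the semistable locus $Y^{ss}$ of geometric invariant theory. Since $\pi$ is projective, the algebra $I=\bigoplus_{r\ge0}I_r$ is finitely generated, $Y^{ss}\to\operatorname{Proj}I$ is a good quotient, and $\operatorname{Proj}I$ is proper over $V/\!/G_0$.

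\begin{proposition}\label{prop:key}
Let $Y_\delta\subset Y$ be the open subset where $\delta\ne0$.
\begin{itemize}
\item[$(i)$] Every semistable point of $Y$ lying over an orbit of dimension at most $d$ belongs to $Y_\delta$.
\item[$(ii)$] We have $Y_\delta\cong G_0\times^RS_e$, and $\pi$ is smooth on $Y_\delta$.
\end{itemize}
\end{proposition}
\begin{proof}
The points of $Y^{ss}\setminus Y_\delta$ lying over orbits of dimension at most $d$ form a closed $G_0$-stable subset of $Y^{ss}$. Its image in $V/\!/G_0$ is therefore closed. The image is stable under scalars, so if it is non-empty it contains $\varphi(0)$. There would then be a nilpotent semistable $v$ with $\dim G_0\cdot v\le d$ and $\delta(v)=0$, against Lemma \ref{lem:dim}. This proves $(i)$.

If $v\in V(2)$ and $\delta(v)\ne0$, then $[\fg(0),v]=\fg(2)$, so $[\fg_0(0),v]=V(2)$ and $v\in G_0^h\cdot e$. Hence the locus $\delta\ne0$ in $V(\le2)$ is
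\[
G_0^h\cdot e+V(\le1)\cong P\times^{RN}\big(e+V(\le1)\big).
\]
By \cite[Lemma 2.1]{GG}, the action map $\exp\fg(<0)\times(e+\fg^f)\to e+\fg(\le1)$ is an isomorphism. Take fixed points of $\theta$ on the first factor and of $\omega^{-1}\theta$ on $\fg$. This gives $N\times S_e\cong e+V(\le1)$, and the description of $Y_\delta$ follows. Smoothness follows from Lemma \ref{lem:trans}.
\end{proof}

\subsection{A multiplicity formula}
Let $T$ be a maximal torus of $G_0$ containing the image of $h$. Let $\Delta$ be the set of roots of $G_0$, $W$ its Weyl group, $W_h$ the stabiliser of $h$, and $\Psi$ the list of weights of $T$ on $V$, with multiplicities. The restriction of $\chi$ to $T$ is $\sum_\gamma\gamma(h)\gamma$, summed over the weights of $T$ on $\fg$. Writing $t^\lambda$ for the character of weight $\lambda$, put
\begin{equation}\label{eq:H}
\Hs_r=\sum_{w\in W/W_h}w\left(t^{r\chi}\,\frac{\prod_{\gamma\in\Psi,\ \gamma(h)>2}(1-t^{-\gamma})}{\prod_{\alpha\in\Delta,\ \alpha(h)>0}(1-t^{-\alpha})}\right).
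\end{equation}
Let $\mathcal E$ be the homogeneous bundle on $G_0/P$ with fibre $V/V(\le2)$. By the Atiyah--Bott fixed point formula, $\Hs_r$ is the character of the virtual $G_0$-module
\begin{equation}\label{eq:AB}
\sum_{i,j}(-1)^{i+j}H^j\big(G_0/P,\Lambda^i\mathcal E^*\otimes\Lc^r\big).
\end{equation}
Dimensions of virtual modules are defined by linearity.

\begin{proposition}\label{prop:mult}
Let $x\in V$ satisfy $\dim G_0\cdot x\le d$, and let $\Fc$ be a $G_0$-equivariant coherent sheaf on $V$ supported in $\overline{G_0\cdot x}$. For all large $r$,
\[
\dim\big(\Hs_r\otimes H^0(V,\Fc)\big)^{G_0}=\dim H^0(S_e,\Fc|_{S_e})^R .
\]
\end{proposition}
\begin{proof}
Let $\Tc$ be an equivariant coherent sheaf on $G_0/P\times V$ supported over $\overline{G_0\cdot x}$. Each $H^j(\Tc)^{G_0}$ is a finite $\Bbbk[V]^{G_0}$-module supported at $\varphi(x)$, so it has finite dimension. The number $\sum_j(-1)^j\dim H^j(\Tc)^{G_0}$ is additive in $\Tc$.

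The subvariety $Y$ is the zero scheme of a regular section of the pull-back of $\mathcal E$. The Koszul complex $\Lambda^\bullet\mathcal E^*\boxtimes\Fc$ therefore has homology sheaves $\Tc_i=L_i\pi^*\Fc$. By \eqref{eq:AB}, the K\"unneth formula, additivity and Serre vanishing, for large $r$ we have
\begin{equation}\label{eq:koszul}
\dim\big(\Hs_r\otimes H^0(V,\Fc)\big)^{G_0}=\sum_i(-1)^i\dim H^0(Y,\Tc_i\otimes\Lc^r)^{G_0}.
\end{equation}

Let $\mathcal K$ be the kernel or the cokernel of $\delta\colon\Tc_i\to\Tc_i\otimes\Lc$. By Proposition \ref{prop:key}$(i)$ its support contains no semistable point. So every homogeneous element of $I$ of positive degree acts nilpotently on the finitely generated $I$-module $\bigoplus_{r\ge0}H^0(Y,\mathcal K\otimes\Lc^r)^{G_0}$. This module therefore vanishes in large degrees. By Serre vanishing again, the maps
\[
\delta\colon H^0(Y,\Tc_i\otimes\Lc^r)^{G_0}\longrightarrow H^0(Y,\Tc_i\otimes\Lc^{r+1})^{G_0}
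\]
are bijective for large $r$. Their direct limit is $H^0(Y_\delta,\Tc_i)^{G_0}$. By Proposition \ref{prop:key}$(ii)$, this space is zero for $i>0$ and equals $H^0(S_e,\Fc|_{S_e})^R$ for $i=0$. Substituting in \eqref{eq:koszul} gives the result.
\end{proof}

\subsection{The closure order}
Let $(\fl,\Oc)$ be a datum. Choose $n\in\Oc$, a characteristic $h_n\in\fl_0$ of $n$, and a maximal torus $T_L$ of $L_0$ containing the image of $h_n$. After conjugating the triple $\{e,h,f\}$, we may choose $T$ so that $T_L\subset T$. Let $\Delta_L^+$ be a system of positive roots of $L_0$ that are non-negative on $h_n$, and let $\Psi_n$ be the list of weights of $T_L$ on $\fu=\fl_1(h_n;\ge2)$. Define
\begin{equation}\label{eq:c}
c_r(\fl,\Oc;e)=\CT\left(\Hs_r|_{T_L}\cdot\frac{\prod_{\beta\in\Delta_L^+}(1-t^{-\beta})}{\prod_{\gamma\in\Psi_n}(1-t^{-\gamma})}\right).
\end{equation}
Here $(1-t^{-\gamma})^{-1}$ means $\sum_{j\ge0}t^{-j\gamma}$, and $\CT$ is the coefficient of the trivial character. Only finitely many terms contribute, since $\gamma(h_n)\ge2$.

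\begin{theorem}\label{thm:main}
Let $e\in\Nc_V$ satisfy $\dim G_0\cdot e=d(\fl,\Oc)$. For large $r$, the integer $c_r(\fl,\Oc;e)$ has a value $c(\fl,\Oc;e)$ independent of $r$. For every $s\in\fz(\fl)_1^{reg}$,
\[
c(\fl,\Oc;e)=\#\ R\,\backslash\,\{g\in G_0\mid g\cdot(s+n)\in S_e\}\,/\,L_0^n .
\]
The orbit $G_0\cdot e$ belongs to $\Ind_\fl^\fg\Oc$ if and only if $c(\fl,\Oc;e)>0$.
\end{theorem}
\begin{proof}
Put $x=s+n$. Let $Q$ be the parabolic subgroup of $L_0$ with Lie algebra $\fl_0(h_n;\ge0)$, and consider the action map
\[
\rho\colon Z=G_0\times^Q(s+\fu)\longrightarrow V.
\]
On the reduced fibre $\varphi^{-1}(\varphi(s))$ the map $v\mapsto v_s$ is a morphism onto $G_0\cdot s$, since in a faithful representation it is given by a fixed polynomial in $v$. Hence this fibre is $G_0\times^{G_0^s}\big(s+(\Nc_V\cap\fl)\big)$. As $G_0^s/Q$ is projective, $\rho$ is proper.

The variety $Z$ is irreducible of dimension $d$, with open orbit $G_0/L_0^n$. So $\rho(Z)=\overline{G_0\cdot x}$, and over $G_0\cdot x$ the map $\rho$ is the finite \'etale cover $G_0/L_0^n\to G_0/G_0^x$.

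By Lemma \ref{lem:dim}, $S_e$ does not meet the boundary of $G_0\cdot x$. By Proposition \ref{prop:key}$(ii)$ it meets $G_0\cdot x$ transversally, in a finite set. Thus $R^i\rho_*\Oc_Z$ restricts to zero on $S_e$ for $i>0$, while $H^0(S_e,\rho_*\Oc_Z|_{S_e})$ is the space of functions on the finite set $\{g\mid g\cdot x\in S_e\}/L_0^n$. Apply Proposition \ref{prop:mult} to the sheaves $R^i\rho_*\Oc_Z$. For large $r$, the number of double cosets in the statement equals
\[
\sum_i(-1)^i\dim\big(\Hs_r\otimes H^i(Z,\Oc_Z)\big)^{G_0}.
\]

Now $Z$ fibres over the affine variety $G_0/L_0$, with fibre $L_0\times^Q\fu$. By Frobenius reciprocity the last sum is
\[
\sum_{j\ge0}\sum_i(-1)^i\dim\big(\Hs_r\otimes H^i(L_0/Q,\,L_0\times^QS^j\fu^*)\big)^{L_0}.
\]
For a finite-dimensional $Q$-module $E$, Bott's theorem and the Weyl denominator formula give
\[
\sum_i(-1)^i\dim H^i(L_0/Q,\,L_0\times^QE)^{L_0}=\CT\Big(\ch E\prod_{\beta\in\Delta_L^+}(1-t^{-\beta})\Big).
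\]
Taking $E=\Hs_r\otimes S^j\fu^*$ and summing over $j$, we obtain \eqref{eq:c}. This proves the first two claims.

Let $J=J(\fl,\Oc)$. Every orbit in $J$ contains an element $s+n$ as above, so $c(\fl,\Oc;e)>0$ if and only if $J$ meets $S_e$. As in \cite[Lemma 4.2]{CES}, this is equivalent to $e\in\overline J$. Indeed, $G_0\cdot S_e$ is an open neighbourhood of $e$, and the action $v\mapsto t^2h(t)^{-1}\cdot v$ preserves $J$ and contracts $S_e$ to $e$.
\end{proof}

In particular, for a class of semisimple elements $c(\fl,0;e)$ is the multiplicity of the trivial representation of $L_0$ in $\Hs_r$, for large $r$.

\begin{rem}\label{rem:bound}
The bound on $r$ is effective. By \eqref{eq:H}, the series
\[
\prod_{\beta\in\Delta_L^+}(1-t^{-\beta})\prod_{w\in W/W_h}(1-qt^{w\chi})\sum_{r\ge0}\Hs_rq^r,
\]
restricted to $T_L$, is a finite sum of monomials. Let $\nu\in X^*(T_L)\times\ZZ$ run through their exponents, with coefficients $a_\nu$. Then $c_r=\sum_\nu a_\nu\,\wp((0,r)-\nu)$, where $\wp$ is the partition function of the vectors $(w\chi|_{T_L},1)$, $w\in W/W_h$, and $(-\gamma,0)$, $\gamma\in\Psi_n$.

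Add a lattice basis to these vectors, and choose an integral equation $\ell$ for each hyperplane spanned by some of them. The function $\wp$ is quasi-polynomial on the closure of each of its chambers \cite{SV}, hence on each face of this arrangement. For $r>\max_{\ell,\nu}|\ell(\nu)|$ each point $(0,r)-\nu$ stays in one face. In this range $c_r$ is a quasi-polynomial that is eventually constant, so $c_r=c$.
\end{rem}

To reach the orbits of smaller dimension, put
\[
\mathsf p_h=\sum_{w\in W/W_h}w\left(\frac{\prod_{\gamma\in\Psi,\ \gamma(h)<2}(2-\gamma)}{\prod_{\alpha\in\Delta,\ \alpha(h)>0}\alpha}\right).
\]
The next lemma is an instance of the positivity of incidence classes in \cite{FP}.

\begin{lemma}\label{lem:inc}
The function $\mathsf p_h$ is a polynomial on $\operatorname{Lie}T$. If $e'\in\Nc_V$ has a characteristic $h'\in\operatorname{Lie}T$, then $\mathsf p_h(h')\ge0$, with strict inequality if and only if $e'\in\overline{G_0\cdot e}$.
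\end{lemma}
\begin{proof}
Let $T\times\Bbbk^\times$ act on $V$ by $(a,t)v=t\,a^{-1}\cdot v$, and let $u$ be the standard character of the second factor. The map $G_0\times^{Q_h}V(\ge2)\to\overline{G_0\cdot e}$ is proper and birational. By localisation on $G_0/Q_h$, the equivariant class of $\overline{G_0\cdot e}$ in $V$ is given by the formula for $\mathsf p_h$, with $u-\gamma$ in place of $2-\gamma$. In particular it is a polynomial.

The subgroup $t\mapsto(h'(t),t^2)$ acts on the affine space $S_{e'}$ with fixed point $e'$ and positive weights. By transversality, the class of $S_{e'}\cap\overline{G_0\cdot e}$ in $S_{e'}$ for this subgroup is $\mathsf p_h(h')$ times a power of the generator. The intersection is non-empty exactly when $e'\in\overline{G_0\cdot e}$. In that case it degenerates equivariantly to a non-zero effective sum of coordinate subspaces, and the class of each of these is a product of positive weights.
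\end{proof}

For $\fm\in\mathscr L$ let $c^\fm$ and $\mathsf p^\fm$ be the above quantities computed for $(M,\theta)$. For a datum $(\fl,\Oc)$ with $\fl\subset\fm$ put $d^\fm(\fl,\Oc)=\dim M_0-\dim L_0+\dim\Oc$.

\begin{theorem}\label{thm:order}
Let $J$ and $J'=J(\fm,M_0\cdot e')$ be Jordan classes. Take all characteristics in a fixed maximal torus of $M_0$, and let $h'$ be that of $e'$.
\begin{itemize}
\item[$(i)$] We have $J'\subset\overline J$ if and only if $J$ has a datum $(\fl,\Oc)$ with $\fl\subset\fm$ and
\[
\sum_e c^\fm(\fl,\Oc;e)\,\mathsf p^\fm_{h}(h')>0.
\]
Here $e$ runs through representatives of the nilpotent $M_0$-orbits in $\fm_1$ of dimension $d^\fm(\fl,\Oc)$, and $h$ is the characteristic of $e$.
\item[$(ii)$] We have $J'\subset\overline J^\bullet$ if and only if $J$ has a datum $(\fl,\Oc)$ with $\fl\subset\fm$, $\dim M_0\cdot e'=d^\fm(\fl,\Oc)$ and $c^\fm(\fl,\Oc;e')>0$.
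\end{itemize}
Up to conjugation by $M_0$ there are only finitely many data to test.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:borho}, $J'\subset\overline J$ if and only if $J$ has a datum with $\fl\subset\fm$ such that $e'$ lies in the closure of a member of $\Ind_\fl^\fm\Oc$. Likewise, $J'\subset\overline J^\bullet$ if and only if $e'$ lies in such a member. Apply Theorem \ref{thm:main} and Lemma \ref{lem:inc} to $M$, noting that all terms of the sum are non-negative. Finiteness is Proposition \ref{prop:finite} for $M$.
\end{proof}

\begin{example}
Let $m=3$ and $G=\mathrm{GL}(E_0\oplus E_1\oplus E_2)$, where the $E_i$ have dimensions $2,2,1$ and $V=\bigoplus_i\operatorname{Hom}(E_i,E_{i+1})$. Let $s$ permute the first basis vectors of the three spaces cyclically and kill the other two basis vectors. For $\fl=\fg^s$ we have $L_0=T_L=\{\operatorname{diag}(a,b;a,c;a)\}$ and $d(\fl,0)=6$.

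There are four nilpotent orbits of dimension $6$. We record each Jordan block by the sequence of spaces that it visits.
\[
\begin{array}{c|c|c}
\text{blocks of }e&h&c(\fl,0;e)\\\hline
(0120),\ (1)&(3,-3;\,0,-1;\,1)&1\\
(1201),\ (0)&(1,0;\,3,-3;\,-1)&1\\
(012),\ (01)&(-1,-2;\,1,0;\,2)&0\\
(201),\ (01)&(0,-1;\,2,1;\,-2)&0
\end{array}
\]
In each case $\chi=10h$, and $V(>2)$ is a line of weight $\gamma=(0,-1;1,0;0)$. So $\Hs_r$ is the difference of the irreducible characters with highest weights $10rh$ and $10rh-\gamma$. An irreducible module with highest weight $(\lambda_1,\lambda_2;\mu_1,\mu_2;\nu)$ of total sum zero has a line of $T_L$-invariants if $\lambda_1\ge0\ge\lambda_2$ and $\mu_1\ge0\ge\mu_2$, and has none otherwise. This gives the last column. Thus $\Ind_\fl^\fg0$ consists of the first two orbits.
\end{example}

\begin{example}
Take the grading of $G_2$ with $m=3$, $\fg_0=\mathfrak{gl}_2$ and $V=S^3\Bbbk^2\oplus\Bbbk$, cf.\ \cite[\S3.3]{CES}. For the open class, $\fl$ is a Cartan subalgebra and $L_0=1$, so $c$ is the virtual dimension of $\Hs_r$. There are two nilpotent orbits of dimension $4$.

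One is subregular in $\fg$. For it $h$ is central in $\fg_0$ and $V(>2)=0$, so $c=1$. The other is regular. For it $V(>2)$ is the highest weight line of $S^3\Bbbk^2$, so $c=3$. Hence the members of $\Ind_\fl^\fg\Oc$ need not lie in the Lusztig--Spaltenstein induced $G$-orbit.
\end{example}

\section{The closure order in good characteristic}\label{sec:good}

Assume now that $p>0$ is good for $G$, that $p\nmid m$, and that the centre of $G$ is smooth. The last condition says that the character lattice modulo the root lattice has no $p$-torsion. It holds for adjoint groups and for $\mathrm{GL}_n$. Since $p$ is good, the groups $L$ with $\fl\in\mathscr L$ are Levi subgroups, and they inherit these hypotheses.

Characteristics are replaced by associated cocharacters, for which we refer to \cite[\S5]{Ja} and \cite{Pr,Mc}. Those associated with a nilpotent $e$ form a principal homogeneous space under the unipotent radical of $G^e$. If $h$ is one of them, then $e\in\fg(h;2)$ and $h$ is optimal for $e$ in the sense of \cite{Ke}. Moreover the parabolic subgroup of $G$ defined by $h$ contains $G^e$, and its orbit through $e$ is open in $\fg(h;\ge2)$.

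If $e\in\Nc_V$, then $\theta$ acts on this principal homogeneous space. It has a fixed point, since the group is unipotent and $p\nmid m$. We call such a fixed point a \emph{characteristic} of $e$. Lemma \ref{lem:rich}, applied to the parabolic subgroup, shows that $Q_h\cdot e$ is open in $V(h;\ge2)$. So \eqref{eq:dime} holds, and $c_r$ and $\mathsf p_h$ are defined by the same formulas in terms of weights.

\begin{theorem}\label{thm:good}
Under these hypotheses, let $e\in\Nc_V$ satisfy $\dim G_0\cdot e=d(\fl,\Oc)$. Then $c_r(\fl,\Oc;e)$ is constant and non-negative for large $r$, and it is positive if and only if $G_0\cdot e\in\Ind_\fl^\fg\Oc$. Theorem \ref{thm:order} holds as stated.
\end{theorem}
\begin{proof}
We lift the situation to characteristic zero and compare the two fibres.

\smallskip\noindent\emph{Step 1: lifting.}
Let $A$ be the ring of Witt vectors of $\Bbbk$, and $K$ an algebraic closure of its fraction field. We are free to replace $A$ by its integral closure in a finite extension. The centraliser $D$ of $T_L$ in $L$ is a $\theta$-stable maximal torus of $G$, \cite[Th\'eor\`eme 1.8]{DM}.

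Lift $(G,D)$ to a split reductive group $(G_A,D_A)$. The automorphism group of this pair maps onto that of $(G,D)$. The kernel consists of the $A$-points of the adjoint torus that reduce to $1$, and is uniquely $m$-divisible. So $\theta$ lifts with $\theta^m=1$. The root of unity $\omega$ lifts too.

Let $L_A\supset D_A$ be the Levi subgroup with the same roots as $L$. The identity components $G_{0,A}$ and $L_{0,A}$ of the fixed subgroups are closed reductive subgroup schemes, by \cite[A.8.10, A.8.12]{CGP} and \cite[Proposition 3.1.3]{Co}. The torus $T_L$ lifts to the subtorus of $D_A$ with cocharacter lattice $X_*(D)^\theta$. Since $A$ is strictly henselian, $T$ lifts to a split maximal torus of $G_{0,A}$ containing it. All the roots and weights in our formulas are then the same over $\Bbbk$ and $K$.

As the centre of $L$ is smooth, $\fz=\fz(\fl_A)_1$ is a direct summand of $V_A$ that reduces to $\fz(\fl)_1$. A lift of an element of $\fz(\fl)_1^{reg}$ has centraliser $\fl_K$.

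\smallskip\noindent\emph{Step 2: nilpotent orbits.}
We follow \cite{CP,PT}, using the norm on cocharacters given by a faithful representation of $G_A$. Over either field a characteristic is optimal for $G$, hence for $G_0$, and it determines the orbit by \eqref{eq:dime}. So the non-zero characteristics are exactly the optimal rational cocharacters of the non-zero vectors of $\Nc_V$, scaled to have lowest weight $2$ on the vector.

By the Kirwan--Ness criterion, $h$ occurs in this way if and only if $V(h;2)$ has a non-constant invariant for the reductive subgroup of $G_0^h$ orthogonal to $h$. By Seshadri's theorem \cite{Se}, some power of any homogeneous invariant over $\Bbbk$ lifts to $A$. So the condition is the same over $\Bbbk$ and $K$. This matches the nilpotent orbits over the two fields and preserves their dimensions. The same applies to $L$.

The closed irreducible set $G_{0,A}\cdot V_A(h;\ge2)$ has the two orbit closures as geometric fibres. So an inclusion of orbit closures over $K$ gives one over $\Bbbk$. Conversely, suppose that $V(h';\ge2)\subset G_0\cdot V(h;\ge2)$ over $\Bbbk$. By the Bruhat decomposition, for some $w\in W$ the action map
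\[
Q_{h'}\times\big(V(h';\ge2)\cap V(wh;\ge2)\big)\longrightarrow V(h';\ge2)
\]
is dominant. It is then dominant over $K$, since a non-zero equation of its image could be scaled to have non-zero reduction. Thus the closure orders on nilpotent orbits agree, and Lemma \ref{lem:inc} holds over $\Bbbk$.

\smallskip\noindent\emph{Step 3: the normaliser of $\fl$.}
We claim that, after enlarging $A$, each of the finitely many cosets of $L_0(K)$ in $N_{G_0}(\fl)(K)$ has a representative $g_i\in G_0(A)$.

By conjugacy of maximal tori, a coset contains an element $g$ that normalises $T_L$, and hence $D$. Write $g=\dot w\tau$ with $\dot w\in N_G(D)(A)$ and $\tau\in D(K)$. From $\theta(g)=g$ we get $\tau\theta(\tau)^{-1}=\dot w^{-1}\theta(\dot w)\in D(A)$. So the valuation of $\tau$ lies in $X_*(D)^\theta\otimes\mathbb Q=X_*(T_L)\otimes\mathbb Q$. Multiplying $g$ by an element of $T_L(K)$ makes $\tau$ integral, which proves the claim.

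\smallskip\noindent\emph{Step 4: induced orbits.}
Let $\Oc_K$ correspond to $\Oc$. Put $J=J(\fl,\Oc)$, $J_K=J(\fl_K,\Oc_K)$ and $d=d(\fl,\Oc)$. Let $X\subset\fz\times V_A$ be the closure of the image of
\[
G_{0,A}\times\fz\times\fu_A\longrightarrow\fz\times V_A,\qquad(g,z,v)\longmapsto(z,g\cdot(z+v)).
\]
It is integral and flat over $A$, with fibres of pure dimension $\rk\fz+d$. By semicontinuity, the orbits in $X_\Bbbk$ have dimension at most $d$.

For a geometric point $(z,v)$ of $X$, every invariant of $G_{0,A}$ takes the same value at $z$ and at $v$. These invariants separate the closed orbits in each geometric fibre of $V_A$, \cite{Se}. So $v_s$ is conjugate to $z$, by Proposition \ref{prop:finite}. Hence the fibres of $X_\Bbbk\to\fz_\Bbbk$ are finite unions of orbits and have dimension at most $d$. It follows that every component of $X_\Bbbk$ dominates $\fz_\Bbbk$.

Let $(z,v)\in X_\Bbbk$ with $z\in\fz(\fl)_1^{reg}$. After conjugation $v_s=z$, so $v\in U_\fl$. The map $G_{0,A}\times U_{\fl,A}\to V_A$ is smooth. As in Lemma \ref{lem:etale}, $(z,v)$ therefore lies in the closure of the set of points
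\[
(z',g\cdot(z'+n'))\in\fz_K\times U_{\fl,K},\qquad z'\in\fz_K^{reg},\quad n'\in\Oc_K,\quad g\in G_0(K).
\]
For such a point $g\cdot\fl_K\subset\fl_K$, so $g$ normalises $\fl_K$. By Step 3 the point lies in one of the closed subsets
\[
\{(z',g_i\cdot(z'+v'))\mid z'\in\fz,\ v'\in L_{0,A}\cdot\fu_A\}
\]
of $\fz\times V_A$. Hence $v\in G_0\cdot(z+\fu)$. We conclude that $X_\Bbbk$ is the closure of the image of $G_0\times\fz_\Bbbk\times\fu$.

Over either field $\psi$ is finite on $\fz$, because its components are homogeneous and $\fz$ contains no non-zero nilpotent element. So the projections of $X_\Bbbk$ and $X_K$ to $V$ and $V_K$ are finite, with images $\overline J$ and $\overline{J_K}$. Therefore $X_0=X\cap(0\times V_A)$ has geometric fibres $\overline J\cap\Nc_V$ and $\overline{J_K}\cap\Nc_{V_K}$.

The set $X_0$ is cut out in $X$ by $\rk\fz$ equations, so each of its components that meets the special fibre has dimension at least $d+1$. Its special fibre has dimension $d$. Hence $X_0$ is the closure of its generic fibre:
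\[
X_0=\bigcup_hG_{0,A}\cdot V_A(h;\ge2),
\]
where $h$ runs through the characteristics of the members of $\Ind_{\fl_K}^{\fg_K}\Oc_K$. Passing to the special fibre, we see that the bijection of Step 2 matches the induced orbits over $K$ with those over $\Bbbk$.

The first assertion now follows from Theorem \ref{thm:main} over $K$. Together with Step 2, applied to each $M$ with $\fm\in\mathscr L$, it allows the proof of Theorem \ref{thm:order} to be repeated.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} J. Adams, D. A. Vogan, \emph{Associated varieties for real reductive groups}, arXiv:2103.11836.
\bibitem{ACEST} F. Ambrosio, G. Carnovale, F. Esposito, N. Saunders, L. Topley, \emph{Sheets, Jordan classes and induced orbits in the exotic and enhanced modules}, arXiv:2602.02404.
\bibitem{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem{Bo} W. Borho, \emph{\"Uber Schichten halbeinfacher Lie-Algebren}, Invent. Math. 65 (1981), 283--317.
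\bibitem{BK} W. Borho, H. Kraft, \emph{\"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen}, Comment. Math. Helv. 54 (1979), 61--104.
\bibitem{BH} M. Bulois, P. Hivert, \emph{Sheets in symmetric Lie algebras and slice induction}, Transform. Groups 21 (2016), 355--375.
\bibitem{CES} G. Carnovale, F. Esposito, A. Santi, \emph{On Jordan classes for Vinberg's $\theta$-groups}, arXiv:2007.02173.
\bibitem{CO} D. Ciubotaru, E. Okada, \emph{Local character expansions and asymptotic cones over finite fields}, arXiv:2307.06780.
\bibitem{CP} M. Clarke, A. Premet, \emph{The Hesselink stratification of nullcones and base change}, Invent. Math. 191 (2013), 631--669.
\bibitem{Co} B. Conrad, \emph{Reductive group schemes}, in: Autour des sch\'emas en groupes I, Soc. Math. France, 2014.
\bibitem{CGP} B. Conrad, O. Gabber, G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.
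\bibitem{DM} F. Digne, J. Michel, \emph{Groupes r\'eductifs non connexes}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 345--406.
\bibitem{FP} L. M. Feh\'er, Zs. Patakfalvi, \emph{The incidence class and the hierarchy of orbits}, arXiv:0705.3834.
\bibitem{GG} W. L. Gan, V. Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. 2002, no. 5, 243--255.
\bibitem{GVY} W. A. de Graaf, \`E. B. Vinberg, O. S. Yakimova, \emph{An effective method to compute closure ordering for nilpotent orbits of $\theta$-representations}, arXiv:1107.1864.
\bibitem{Ja} J. C. Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math. 228, Birkh\"auser, 2004.
\bibitem{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.
\bibitem{LB} M. Le Barbier Gr\"unewald, \emph{The variety of reductions for a reductive symmetric pair}, arXiv:1005.0746.
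\bibitem{Le} P. Levy, \emph{Vinberg's $\theta$-groups in positive characteristic and Kostant--Weierstrass slices}, arXiv:0712.1725.
\bibitem{LS} G. Lusztig, N. Spaltenstein, \emph{Induced unipotent classes}, J. London Math. Soc. 19 (1979), 41--52.
\bibitem{Mc} G. McNinch, \emph{Nilpotent orbits over ground fields of good characteristic}, Math. Ann. 329 (2004), 49--85.
\bibitem{Po} V. L. Popov, \emph{Modality of representations, and packets for $\theta$-groups}, in: Lie groups, geometry, and representation theory, Progr. Math. 326, Birkh\"auser, 2018.
\bibitem{Pr} A. Premet, \emph{Nilpotent orbits in good characteristic and the Kempf--Rousseau theory}, J. Algebra 260 (2003), 338--366.
\bibitem{PT} A. Premet, A. R. Thomas, \emph{Hesselink strata and closure orders in exceptional groups and Lie algebras}, arXiv:2612.30192.
\bibitem{Ri} R. W. Richardson, \emph{On orbits of algebraic groups and Lie groups}, Bull. Austral. Math. Soc. 25 (1982), 1--28.
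\bibitem{Se} C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977), 225--274.
\bibitem{Su} J. Summerfield, \emph{Lie algebra decomposition classes for reductive algebraic groups in arbitrary characteristic}, arXiv:2511.01440.
\bibitem{SV} A. Szenes, M. Vergne, \emph{Residue formulae for vector partitions and Euler--MacLaurin sums}, Adv. in Appl. Math. 30 (2003), 295--342.
\bibitem{V1} \`E. B. Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR-Izv. 10 (1976), 463--495.
\bibitem{V2} \`E. B. Vinberg, \emph{Classification of homogeneous nilpotent elements of a semisimple graded Lie algebra}, Trudy Sem. Vektor. Tenzor. Anal. 19 (1979), 155--177.
\bibitem{Wh} H. Whitney, \emph{Tangents to an analytic variety}, Ann. of Math. 81 (1965), 496--549.
\end{thebibliography}
\end{document}
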